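\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[all]{xy}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{recall}[proposition]{Recall}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\numberwithin{equation}{section}

\newcommand{\un}{\mathbf{1}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\DM}{DM_{B,c}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\cl}{cl}

\title[Doubles and Chow motives over a base]{Doubles of closed subsets and Chow motives over a base}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Jin's theorem that Corti-Hanamura's Chow motives over a base form the heart of the weight structure on Beilinson motives. An explicit family of affine quadrics reduces it to the classical comparison between Chow groups and motivic cohomology of smooth varieties.
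\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Voevodsky's motives over a perfect field carry a weight structure, due to Bondarko, whose heart consists of the Chow motives (\cite{Bon1}). H\'ebert (\cite{Heb}) and Bondarko (\cite{Bon2}) extended it to the category $\DM(S)$ of constructible Beilinson motives over a base, constructed by Cisinski-D\'eglise (\cite{CD}). Let $S$ be quasi-projective over a perfect field $k$. The heart is then the full subcategory $Chow(S)$ of direct summands of finite sums of objects $p_!\un_X(r)[2r]$, where $p:X\to S$ is projective and $X$ is regular, or equivalently smooth over $k$.

The same data $(X,r)$ generate, under finite sums and direct summands, the category $CHM(S)$ of Corti-Hanamura (\cite[Definitions 2.8 and 2.9]{CH}). We take all Chow groups with rational coefficients. For $Y$ connected of dimension $d_Y$, the morphisms from $(X,r)$ to $(Y,s)$ form the group $CH_{d_Y+r-s}(X\times_SY)$, and
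\begin{equation}\label{comp}
\beta\circ\alpha=p_*\,\delta_Y^!(\alpha\times\beta).
\end{equation}
Here $\delta_Y^!$ is the refined Gysin map of the diagonal $Y\to Y\times_kY$, and $p$ is the projection $X\times_SY\times_SZ\to X\times_SZ$. Our purpose is to reprove the following result, which answered a question of Bondarko.

\begin{theorem}[{Jin, \cite[Theorem 3.17]{Jin}; see Theorem~\ref{main}}]
For every quasi-projective scheme $S$ over a perfect field, the rule $(X,r)\mapsto p_!\un_X(r)[2r]$ extends to an equivalence $CHM(S)\simeq Chow(S)$.
\end{theorem}

There are two difficulties:
\begin{enumerate}
\item the Borel-Moore homology of the possibly singular scheme $X\times_SY$ has to be identified with its Chow groups;
\item the identification has to respect refined Gysin maps.
\end{enumerate}
Jin settles the first by computing a differential of the niveau spectral sequence. For the second he constructs motivic Gysin morphisms from absolute purity, expresses them by deformation to the normal cone, and follows each step of Fulton's construction through the spectral sequence. Aranha-Chowdhury (\cite{AC}) adapt his composition formula to quotient stacks. Olsson (\cite{Ols}) treats the first point by localized Chern classes, and Taylor (\cite{Tay}) extends it to higher Chow groups of more general schemes, using niveau filtrations.

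We treat the two points together. Both concern cohomology with supports in a closed subset $Z$ of a smooth scheme $X$, and supports can be removed. If $Z$ has equations $s_1,\dots,s_r$, consider
$$
Q=\{\,s_1y_1+\dots+s_ry_r=t(1-t)\,\}\subset X\times\A^{r+1}.
$$
This scheme is smooth, however singular $Z$ may be. The preimage of $Z$ has two disjoint parts $Z_0$ and $Z_1$, where $t=0$ and $t=1$. For Chow groups as well as for motivic cohomology, there is an exact sequence
$$
0\to A_Z(X)\to A(Q)\to A(Q-Z_0).
$$
The last two terms involve only smooth schemes and no supports, and there the two theories are classically known to agree. So they agree with supports, compatibly with all pull-backs; and on Chow groups, pull-back with supports is the refined Gysin map.

The results we quote are listed in Section~\ref{inputs}: the six functors formalism, the comparison for smooth schemes, and textbook properties of Chow groups. Of the comparison we use only that it is additive and natural. We construct no spectral sequence, compute no residue, and use neither motivic Gysin morphisms of closed immersions nor specialization maps.

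The scheme $Q$ is a pull-back of the quadric $Q_{2r}$ of Asok-Doran-Fasel, who proved that for $(X,Z)=(\A^r,0)$ it is a motivic sphere and that $Q-Z_1$ is contractible (\cite{ADF}). It stands in for the non-separated scheme $X\cup_{X-Z}X$, in the spirit of Jouanolou's device and of Danielewski's surfaces. What seems to be new is its use for extending a comparison of theories to supports. The formal part of the proof is written in the bivariant language of \cite{FM} and \cite{Deg}, and is a variant of computations in \cite[\S2]{CH} and \cite[\S2.4]{Jin}.

\medskip
Chapter~\ref{ch2} sets up this language and describes composition in it. Chapter~\ref{ch3} removes supports, constructs the cycle class and proves the theorem. Two routine lemmas are checked in Chapter~\ref{ch4}.

\section{Borel-Moore motives and bivariant classes}\label{ch2}

\noindent\textbf{Convention.} The field $k$ is perfect, all schemes are quasi-projective over $k$, and $\times$ is the product over $k$. A \emph{smooth scheme} $X$ is smooth over $k$ and of pure dimension $d_X$; smooth morphisms have constant relative dimension. An \emph{affine fibration} is a smooth morphism whose fiber over every point $x$ is an affine space over $\kappa(x)$. We write $\{n\}$ for $(n)[2n]$. These twists commute with the functors below, and the symmetry of $\un\{1\}\otimes\un\{1\}$ is the identity (\cite[16.2.13]{CD}), so we often omit them.

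\subsection{Beilinson motives and Chow groups}\label{inputs}

\begin{recall}[{\cite[A.5.1, \S2.2, \S2.4]{CD}}]\label{six}
The categories $\DM(X)$ are pseudo-abelian and have functors $f^*,f_*,f_!$ with the following properties.
\begin{enumerate}
\item One has $f_!=f_*$ for $f$ proper. A cartesian square gives an isomorphism $g^*f_!\simeq f'_!g'^*$, compatible with pasting of squares and with the adjunction units of proper morphisms.
\item A closed immersion $i$ with open complement $j$ gives a distinguished triangle $j_!j^*\to\mathrm{id}\to i_*i^*\to j_!j^*[1]$.
\item For $f$ smooth of relative dimension $d$, the functor $f_\#=f_!\{d\}$ is left adjoint to $f^*$. The counit $\varepsilon:f_\#f^*\to\mathrm{id}$ is compatible with composition and base change, and is invertible when $f$ is a projection $\A^d_X\to X$.
\end{enumerate}
\end{recall}

\begin{recall}\label{classical}
For $X$ smooth and $n\in\mathbb{Z}$ there are additive isomorphisms
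$$
\theta:CH^n(X)\xrightarrow{\ \sim\ }H^n(X):=\Hom_{\DM(X)}(\un_X,\un_X\{n\})
$$
which commute with pull-backs.
\end{recall}

Indeed both sides are naturally $Gr^n_\gamma K_0(X)_\Q$: the left side by Grothendieck's theorem on the Chern character (\cite[Example 15.2.16]{Ful}), the right side by the construction of Beilinson motives from $K$-theory (\cite[Corollary 14.2.14]{CD}).

\begin{recall}\label{chow}
\begin{enumerate}
\item (\cite[6.2, 6.5, 6.6]{Ful}) A morphism $f$ between smooth schemes has refined Gysin maps $f^!$. They are functorial, commute with proper push-forward, and are the flat pull-backs if $f$ is flat. If a base change of a regular embedding is regular of the same codimension, it has the same refined Gysin maps.
\item (\cite[\S\S3, 8]{Ros}; \cite[\S52 and Theorem 52.13]{EKM}) For $X$ smooth let $C^n(X)$ be the middle homology, tensored with $\Q$, of the complex
$$
\bigoplus_{x\in X^{(n-2)}}K_2(\kappa(x))\to\bigoplus_{x\in X^{(n-1)}}\kappa(x)^*\to\bigoplus_{x\in X^{(n)}}\mathbb{Z}.
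$$
It is contravariant for flat morphisms, and for $Z\subset X$ closed with complement $U$ there is an exact sequence
$$
C^n(X)\to C^n(U)\to CH_{d_X-n}(Z)\to CH^n(X)\to CH^n(U).
$$
Pull-back along an affine fibration is bijective on the groups $C^n$, and on the Chow groups of arbitrary schemes.
\end{enumerate}
\end{recall}

\subsection{Bivariant classes and their functorialities}

The Borel-Moore motive of $v:V\to Y$ is $M(V/Y)=v_!\un_V$. For a proper $Y$-morphism $f:V'\to V$, the unit of adjunction gives a map $\rho_f:M(V/Y)\to M(V'/Y)$. For any $g:W\to Y$, Recall~\ref{six}(1) identifies $g^*M(V/Y)$ with $M(V\times_YW/W)$, compatibly with the maps $\rho$. If $g$ is proper, it identifies the unit $M(V/Y)\to g_*g^*M(V/Y)$ with $\rho_{g'}$, where $g':V\times_YW\to V$ is the projection.

\begin{definition}
Put $H^n(V/Y)=\Hom_{\DM(Y)}(M(V/Y),\un_Y\{n\})$. For $a\in H^n(V/Y)$ we define
\begin{itemize}
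\item its \textbf{base change} $a_W=g^*a\in H^n(V\times_YW/W)$ along $g:W\to Y$;
\item its \textbf{push-forward} $f_*a=a\circ\rho_f\in H^n(T/Y)$ along a proper $Y$-morphism $f:V\to T$;
\item its \textbf{product} $a\cdot b=b\circ y_!(a)\in H^{n+m}(V/B)$ with $b\in H^m(Y/B)$, where $y:Y\to B$.
\end{itemize}
For $X\to Y$ smooth of relative dimension $d$, the counit $\varepsilon$ at $\un_Y$ is a class $\eta_{X/Y}\in H^{-d}(X/Y)$; we put $\eta_X=\eta_{X/k}$. The \textbf{Borel-Moore homology} of a scheme $T$ is $H_n(T)=H^{-n}(T/k)$. The \textbf{restriction} of $b\in H_n(T)$ to an open subscheme $U$ is $\eta_{U/T}\cdot b$.
\end{definition}

For $g:W\to Y$ proper, naturality of the unit $\mathrm{id}\to g_*g^*$ reads
\begin{equation}\label{unit}
\rho_g\circ a=g_!(a_W)\circ\rho_{g'}.
\end{equation}
The following standard rules are checked in Section~\ref{proof_rules}.

\begin{lemma}\label{rules}
\begin{enumerate}
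\item The product is associative. Base change and push-forward are functorial and commute with each other. Base change respects products. For proper $f$ and $g$ as above, $f_*a\cdot b=f_*(a\cdot b)$ and $a\cdot g_*c=g'_*(a_W\cdot c)$, where $c\in H^m(W/B)$.
\item The classes $\eta$ are stable under base change, and $\eta_{X/Y}\cdot\eta_{Y/B}=\eta_{X/B}$. For every $X$-scheme $V$, the map $a\mapsto a\cdot\eta_{X/Y}$ is a bijection $H^n(V/X)\to H^{n-d}(V/Y)$.
\item Let $f:X\to Y$ be smooth, $V\subset Y$ a closed subscheme and $V'=f^{-1}V$. Then $f^*a\cdot\eta_{X/Y}=\eta_{V'/V}\cdot a$ for $a\in H^n(V/Y)$.
\end{enumerate}
\end{lemma}

For $V$ closed in $X$ we write $H^n_V(X)=H^n(V/X)$. By localization this group depends only on the subset underlying $V$. For $a\in H^n_V(X)$ and $b\in H^m_W(X)$ put $a\cup b=a_W\cdot b\in H^{n+m}_{V\cap W}(X)$. For classes on two schemes put $a\times b=pr_1^*a\cup pr_2^*b$. By Lemma~\ref{rules}(1), both products commute with pull-back and with enlarging the supports.

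\subsection{Two composition formulas}

\noindent\textbf{Notations.} For proper $S$-schemes we write $XY=X\times_SY$ and $h(X)=M(X/S)$, and $p_X$ for the structural morphism to $S$.

Base change and the adjunction $(p_Y^*,p_{Y*})$ give an isomorphism
$$
\Phi:H^n(XY/Y)\xrightarrow{\ \sim\ }\Hom(h(X),h(Y)\{n\}),
$$
which sends $a$ to the composite $h(X)\xrightarrow{\rho}h(XY)\xrightarrow{p_{Y!}(a)}h(Y)\{n\}$.

\begin{lemma}\label{composition}
Let $a\in H^n(XY/Y)$ and $b\in H^m(YZ/Z)$, and let $p:XYZ\to XZ$ be the projection. Then $\Phi(b)\circ\Phi(a)=\Phi\bigl(p_*(a_{YZ}\cdot b)\bigr)$.
\end{lemma}

\begin{proof}
Consider the following diagram, where classes stand for their direct images on $S$:
$$
\xymatrix{
h(X)\ar[r]^-{\rho}\ar[d]_-{\rho} & h(XY)\ar[r]^-{a}\ar[d]_-{\rho} & h(Y)\ar[d]^-{\rho} & \\
h(XZ)\ar[r]^-{\rho_p} & h(XYZ)\ar[r]^-{a_{YZ}} & h(YZ)\ar[r]^-{b} & h(Z).
}
$$
The left square commutes by functoriality of $\rho$, and the right one by \eqref{unit}. The upper path is $\Phi(b)\circ\Phi(a)$, and the bottom row is the direct image of $p_*(a_{YZ}\cdot b)$.
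\end{proof}

\begin{lemma}\label{convolution}
Let $X,Y,Z$ be smooth schemes, and let
$$
\Delta=\mathrm{id}\times\delta_Y\times\mathrm{id}:X\times Y\times Z\to (X\times Y)\times(Y\times Z).
$$
For $a\in H^n_V(X\times Y)$ and $b\in H^m_W(Y\times Z)$ we have, in $H_*(V\times_YW)$,
$$
(a\cdot\eta_{X\times Y/Y})_W\cdot(b\cdot\eta_{Y\times Z})=\Delta^*(a\times b)\cdot\eta_{X\times Y\times Z}.
$$
\end{lemma}

\begin{proof}
The left side is $a_{X\times W}\cdot\eta_{X\times W/W}\cdot b\cdot\eta_{Y\times Z}$. By Lemma~\ref{rules}(3) for the projection $pr_{23}$, its last three factors have product $pr_{23}^*b\cdot\eta_{X\times Y\times Z}$. Finally
$a_{X\times W}\cdot pr_{23}^*b=pr_{12}^*a\cup pr_{23}^*b=\Delta^*(a\times b)$.
\end{proof}

\section{Cohomology with supports and Chow groups}\label{ch3}

\subsection{Doubles}

A \emph{pair} $(X,Z)$ is a smooth scheme with a closed subset. A morphism of pairs $(X',Z')\to(X,Z)$ is a morphism $f:X'\to X$ such that $f^{-1}Z\subset Z'$. Fix $n$, and let $A$ be either of the two contravariant functors
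$$
A_Z(X)=H^n_Z(X),\qquad A_Z(X)=CH^n_Z(X):=CH_{d_X-n}(Z).
$$
The map $f^*$ is base change in the first case and $f^!$ in the second, followed by push-forward from $f^{-1}Z$ to $Z'$. We write $A(X)=A_X(X)$. The next lemma collects consequences of Section~\ref{inputs}; see Section~\ref{proof_axioms}.

\begin{lemma}\label{axioms}
Both functors have the following properties.
\begin{enumerate}
\item One has $A_{Z_0\sqcup Z_1}(X)=A_{Z_0}(X)\oplus A_{Z_1}(X)$, and $A_Z(X)=A_Z(U)$ for every open subset $U\supset Z$.
\item There are a functor $A'$ on smooth schemes, contravariant for smooth morphisms, and exact sequences
$$
A'(X)\to A'(X-Z)\to A_Z(X)\to A(X)\to A(X-Z),
$$
in which all maps but the second come from functoriality.
\item An affine fibration $\pi:P\to X$ induces bijections $A'(X)\to A'(P)$ and $A_Z(X)\to A_{\pi^{-1}Z}(P)$.
\end{enumerate}
\end{lemma}

We shall never compare the functors $A'$, or the boundary maps, of the two theories.

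\begin{definition}
A \textbf{double} of a pair $(X,Z)$ is a smooth morphism $\pi:Q\to X$ together with a decomposition $\pi^{-1}Z=Z_0\sqcup Z_1$ into closed subsets, such that $Q-Z_0$ and $Q-Z_1$ are affine fibrations over $X$. We attach to it the map
$$
e_Q:A_Z(X)\xrightarrow{\pi^*}A_{Z_0}(Q)\oplus A_{Z_1}(Q)\to A_{Z_0}(Q)\to A(Q).
$$
\end{definition}

\begin{lemma}\label{double}
Every pair has a double. For every double, the sequence
$$
0\to A_Z(X)\xrightarrow{e_Q}A(Q)\to A(Q-Z_0)
$$
is exact.
\end{lemma}

\begin{proof}
As $X$ is quasi-projective, some twist of the ideal of $Z$ is generated by finitely many global sections. So $Z$ is the zero set of a section $s$ of a vector bundle $E$, say of rank $r$. Put
$$
Q=\{(y,t)\in E^\vee\times\A^1:\ \langle y,s\rangle=t(1-t)\}.
$$
The relative differential of the equation is $\langle dy,s\rangle-(1-2t)\,dt$. It vanishes nowhere on $Q$, because $s=0$ forces $t\in\{0,1\}$ and hence $1-2t=\pm1$. Thus $Q$ is smooth over $X$. Over a point outside $Z$ we can solve for one coordinate of $y$, so the fiber is $\A^r$. Over a point of $Z$ the fiber consists of two disjoint copies of $\A^r$, given by $t=0$ and $t=1$. So $Z_i=\pi^{-1}Z\cap\{t=i\}$ defines a double.

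Now let $Q$ be any double. Since $Q-Z_1\to X$ is an affine fibration, the map $A_Z(X)\to A_{Z_0}(Q)=A_{Z_0}(Q-Z_1)$ is bijective. Since $Q-Z_0\to X$ is one too, the composite $A'(X)\to A'(Q)\to A'(Q-Z_0)$ is bijective, so its second arrow is surjective. The exact sequence of the pair $(Q,Z_0)$ gives the result.
\end{proof}

\begin{proposition}\label{supports}
There are isomorphisms $\theta:CH^n_Z(X)\to H^n_Z(X)$ which commute with all morphisms of pairs.
\end{proposition}

\begin{proof}
Choose a double $Q$ for each pair. The isomorphisms of Recall~\ref{classical} for the smooth schemes $Q$ and $Q-Z_0$ commute with restriction. By Lemma~\ref{double} they induce an isomorphism $\theta:CH^n_Z(X)\to H^n_Z(X)$ with $e_Q\theta=\theta e_Q$.

Let $f:(X',Z')\to(X,Z)$ be a morphism of pairs, with chosen doubles $Q'$ and $Q$. Consider the smooth scheme
$$
P=(Q'\times_XQ)-\bigl((Z'_0\times_XZ_1)\cup(Z'_1\times_XZ_0)\bigr)
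$$
with its projections $u:P\to Q'$ and $v:P\to Q$, and put $P_i=u^{-1}Z'_i$. If a point of $Q'\times_XQ$ maps to $Z_0\sqcup Z_1$, then it maps to $Z'_0\sqcup Z'_1$, because $f^{-1}Z\subset Z'$. This has two consequences.

First, over $Q'-Z'_i$ the morphism $u$ is the base change of $Q-Z_i\to X$. So $u$ is an affine fibration, and $u^*e_{Q'}$ is injective.

Second, $v^{-1}Z_i\subset P_i$ for $i=0,1$. Hence, in both theories,
$$
u^*e_{Q'}f^*=v^*e_Q.
$$
Indeed each side is obtained by pulling back along $(P,P_0\sqcup P_1)\to(X,Z)$, keeping the component supported on $P_0$, and forgetting the support.

Applying Recall~\ref{classical} to $u$ and $v$, we get
$$
u^*e_{Q'}\theta f^*=\theta u^*e_{Q'}f^*=\theta v^*e_Q=v^*e_Q\theta=u^*e_{Q'}f^*\theta.
$$
Therefore $\theta f^*=f^*\theta$.
\end{proof}

\subsection{The cycle class}

Compatibility with push-forwards and products will follow once $\theta$ is normalized.

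\begin{lemma}\label{normalize}
After multiplying $\theta$ by a nonzero rational number in each degree, we have $\theta[V]\cdot\eta_X=\eta_V$ for every pair $(X,V)$ with $V$ smooth.
\end{lemma}

\begin{proof}
We may assume $V$ connected, of codimension $c$. The ring $H^0(V)$ has dimension one by Recall~\ref{classical}, so $\eta_V$ is a basis of $H_{d_V}(V)$ by Lemma~\ref{rules}(2). Thus $\theta[V]\cdot\eta_X=\lambda(X,V)\,\eta_V$ for some $\lambda(X,V)\in\Q^*$. If $g:X'\to X$ is smooth and $V'=g^{-1}V$ is nonempty and connected, Lemma~\ref{rules}(3) gives
$$
\theta[V']\cdot\eta_{X'}=g^*\theta[V]\cdot\eta_{X'/X}\cdot\eta_X=\eta_{V'/V}\cdot\theta[V]\cdot\eta_X=\lambda(X,V)\,\eta_{V'}.
$$
So $\lambda(X',V')=\lambda(X,V)$. On a suitable open subset $U$ meeting $V$, local equations of $V$ define a smooth morphism $U\to\A^c$ with zero fiber $U\cap V$. Hence $\lambda(X,V)=\lambda(U,U\cap V)=\lambda(\A^c,0)$. We divide $\theta$ by this number in degree $c$.
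\end{proof}

From now on $\theta$ is normalized in this way. Any scheme $T$ has a closed embedding in a smooth scheme $X$. Proposition~\ref{supports} and Lemma~\ref{rules}(2) then give an isomorphism
$$
\cl:CH_n(T)\xrightarrow{\ \sim\ }H_n(T),\qquad \cl(\alpha)=\theta(\alpha)\cdot\eta_X.
$$

\begin{proposition}\label{cycle}
\begin{enumerate}
\item The isomorphism $\cl$ is independent of the embedding.
\item It commutes with proper push-forward.
\item For cycles on any two pairs, $\theta(\alpha\times\beta)=\theta(\alpha)\times\theta(\beta)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) By naturality of $\theta$ and Lemma~\ref{rules}, $\cl$ commutes with inclusions of closed subschemes of $X$ and with restriction to open subschemes of $X$. Let $V\subset T$ be closed and integral of dimension $n$. Its smooth locus $V^\circ$ is dense, as $k$ is perfect. The restriction $CH_n(V)\to CH_n(V^\circ)$ is bijective, hence so is $H_n(V)\to H_n(V^\circ)$. By Lemma~\ref{normalize}, $\cl[V]$ is the push-forward to $T$ of the unique class in $H_n(V)$ which restricts to $\eta_{V^\circ}$. This description does not involve $X$.

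(2) For a closed immersion, use the same $X$ for source and target. Any proper morphism of quasi-projective schemes is a closed immersion followed by a projection $f:T\times\PP^m\to T$, so it remains to treat $f$. The group $CH_n(T\times\PP^m)$ is spanned by classes $[V\times L]$, with $V\subset T$ integral and $L\subset\PP^m$ a linear subspace (\cite[Theorem 3.3]{Ful}). If $\dim L=0$, then $V\times L\to T$ is a closed immersion, and we are in the previous case. If $\dim L>0$, then $\dim V<n$. In that case $f_*[V\times L]=0$, while $f_*\cl[V\times L]$ comes from $H_n(V)\simeq CH_n(V)=0$.

(3) By bilinearity and compatibility with enlarging supports, we may assume that the pairs are $(X,V)$ and $(Z,W)$, with $V,W$ integral, and that $\alpha=[V]$, $\beta=[W]$. As in (1), restriction from $V\times W$ to its dense open subset $V^\circ\times W^\circ$ is injective in the degree concerned. So we may remove the singular loci and assume $V$ and $W$ smooth. Lemma~\ref{convolution} for $Y=\operatorname{Spec}k$ and Lemma~\ref{normalize} give
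$$
(\theta[V]\times\theta[W])\cdot\eta_{X\times Z}=(\eta_V)_W\cdot\eta_W=\eta_{V\times W}=\theta[V\times W]\cdot\eta_{X\times Z},
$$
and we cancel $\eta_{X\times Z}$ by Lemma~\ref{rules}(2).
\end{proof}

\subsection{Identification of the heart}

\begin{theorem}\label{main}
Let $S$ be a quasi-projective scheme over a perfect field $k$. There is an equivalence of categories $\mathcal{F}:CHM(S)\to Chow(S)$ with $\mathcal{F}(X,r)=h(X)\{r\}$.
\end{theorem}

\begin{proof}
Let $X,Y,Z$ be connected smooth schemes, projective over $S$. As $S$ is separated, $XY$ is closed in $X\times Y$. To $\alpha\in CH_{d_Y+r-s}(XY)$ we attach
$$
a=\theta(\alpha)\cdot\eta_{X\times Y/Y}\in H^{s-r}(XY/Y),
$$
which is the unique class such that $a\cdot\eta_Y=\cl(\alpha)$. Setting $\mathcal{F}(\alpha)=\Phi(a)$ defines an isomorphism
$$
\mathcal{F}:CH_{d_Y+r-s}(XY)\xrightarrow{\ \sim\ }\Hom(h(X)\{r\},h(Y)\{s\}).
$$

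Let $b$ be attached in the same way to a cycle $\beta$ on $YZ$. The embedding $\Delta$ of Lemma~\ref{convolution} is a base change of $\delta_Y$ of the same codimension, so $\Delta^!=\delta_Y^!$. Propositions~\ref{cycle}(3) and~\ref{supports} therefore give
$$
\Delta^*(\theta(\alpha)\times\theta(\beta))=\Delta^*\theta(\alpha\times\beta)=\theta\bigl(\delta_Y^!(\alpha\times\beta)\bigr).
$$
By Lemma~\ref{convolution} it follows that $a_{YZ}\cdot b\cdot\eta_Z=\cl(\delta_Y^!(\alpha\times\beta))$. Pushing forward along $p:XYZ\to XZ$, and using Proposition~\ref{cycle}(2) and \eqref{comp}, we obtain
$$
p_*(a_{YZ}\cdot b)\cdot\eta_Z=\cl(\beta\circ\alpha).
$$
So $p_*(a_{YZ}\cdot b)$ is the class attached to $\beta\circ\alpha$, and Lemma~\ref{composition} shows that $\mathcal{F}(\beta\circ\alpha)=\mathcal{F}(\beta)\circ\mathcal{F}(\alpha)$. Being bijective on morphisms, $\mathcal{F}$ also preserves identities.

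We have defined a fully faithful additive functor on the objects $(X,r)$ with $X$ connected. Both $CHM(S)$ and $Chow(S)$ are additive and pseudo-abelian, and they consist of the direct summands of finite sums of the objects $(X,r)$ and $h(X)\{r\}$ respectively. Hence $\mathcal{F}$ extends to an equivalence between them.
\end{proof}

\section{Lemmas}\label{ch4}

\subsection{On Lemma~\ref{rules}}\label{proof_rules}

(1) The last formula is obtained by applying $y_!$ to \eqref{unit} and composing with $c$. The other assertions restate the functoriality of $f_!$, $g^*$ and $\rho$, and their compatibility with the base change isomorphisms.

(2) The first two assertions are the compatibilities of $\varepsilon$ in Recall~\ref{six}(3). For $f:X\to Y$ smooth and $K=M(V/X)$, the map $a\mapsto a\cdot\eta_{X/Y}$ is the adjunction isomorphism $\Hom(K,f^*\un_Y\{n\})\simeq\Hom(f_\#K,\un_Y\{n\})$.

(3) Let $i:V\to Y$ and $i':V'\to X$ be the inclusions. We omit twists. The right side is $a\circ t_1$ with $t_1=i_!(\eta_{V'/V})$. By naturality of $\varepsilon$, the left side is $a\circ t_2$, where $t_2$ is the counit at $i_*\un_V$. Both maps $t_1,t_2:M(V'/Y)\to i_*\un_V$ satisfy
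$$
t\circ\rho_{i'}=\rho_i\circ\eta_{X/Y}.
$$
For $t_1$ this is \eqref{unit}, and for $t_2$ it is the naturality of $\varepsilon$ with respect to $\rho_i$. Since $i^*\rho_{i'}$ is invertible, $i^*t_1=i^*t_2$. By adjunction $t_1=t_2$.\qed

\subsection{On Lemma~\ref{axioms}}\label{proof_axioms}

For Chow groups, (1) is clear, and (2) and (3) are Recall~\ref{chow}(2) with $A'=C^n$.

For motivic cohomology put $A'(X)=\Hom(\un_X,\un_X\{n\}[-1])$. Property (1) holds because $M(-/X)$ turns disjoint unions into sums, and because $M(Z/X)=j_\#M(Z/U)$ for the inclusion $j:U\to X$. Property (2) follows by applying $\Hom(-,\un_X\{n\})$ to the localization triangle of $\un_X$.

For (3), an isomorphism of the fiber $P_x$ with an affine space extends over a dense open subset of the reduced closure of $x$. By noetherian induction, $X$ has a finite stratification such that $P$ is an affine space over each stratum. By Recall~\ref{six}(3), the counit $\pi_\#\pi^*\to\mathrm{id}$ is invertible after restriction to each stratum, so it is invertible by Recall~\ref{six}(2). Thus $\pi^*$ is fully faithful, which gives both bijections.\qed

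\end{document}
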